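\documentclass[preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\def\VR{{\mathbf r}}
\def\TF{T_{TF}}
\def\TW{T_{vW}}
\def\EE{{\mathcal E}}
\def\Fi{F_{\rm in}}
\def\Fo{F_{\rm out}}

\title{A reference-free kinetic energy functional for non-periodic systems
with controlled real-space evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlocal kinetic energy functionals can be evaluated in real space by solving
Helmholtz equations. Existing schemes of this kind require a uniform reference
density, which an isolated system does not possess. We construct a functional
whose Helmholtz operators contain the local Fermi wavevector instead. We prove
that it reproduces both the Lindhard response at every density and the
gradient expansion through fourth order, that its Pauli energy is positive,
and that it scales correctly and is size consistent. It is evaluated from $m$
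Helmholtz equations with closed-form coefficients, with a relative error below
$Ce^{-2\sqrt m}$ for all densities, however inhomogeneous.
\end{abstract}

\maketitle

Orbital-free density functional theory replaces the Kohn-Sham kinetic energy
$T_s[\rho]$ by an explicit functional of the density. The functionals that
work best for simple metals add a nonlocal term, fixed by the response of the
electron gas, to the Thomas-Fermi and von Weizs\"acker
energies~\cite{WT,WGC}. Clusters, cracks and dislocations call for a way of
computing this term without periodic images. Choly and Kaxiras~\cite{CK}
supplied one: they fitted the kernel by a rational function, so that each
convolution becomes a few complex Helmholtz equations. Later finite-difference
and finite-element codes adopted their method~\cite{GS,DIG}.

That method removes the periodic boundary conditions but keeps a uniform
reference density $\bar\rho$. With a kernel fixed at $\bar\rho$, the total
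energy can be unbounded from below~\cite{BC}. The density-dependent kernel of
Wang, Govind and Carter~\cite{WGC} has to be Taylor expanded about $\bar\rho$.
The expansion is uncontrolled in vacuum, and it led to fifty-two Helmholtz
equations in Ref.~\cite{GS}. Other functionals use a local Fermi wavevector in
a convolution kernel~\cite{CAT,HC,LMGP,LDAK,LJGM} or in a Yukawa
potential~\cite{YUK}. Several of them perform well for finite systems, but
their efficient implementations generally return to Fourier transforms, and we
know of no proof that they combine the Lindhard response with a Pauli energy
$T-\TW$ that is nonnegative for all densities. Sun and Chen~\cite{SC} restore
the scaling law by making $\bar\rho$ a functional of $\rho$, and give a
sufficient condition for Pauli positivity. Their $\bar\rho$ is a single number
for the whole system, so the energy of a fragment depends on other fragments
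at any distance. Semilocal functionals can incorporate the fourth-order
gradient expansion~\cite{PC}, but not the Lindhard function.

In this article we put the density dependence into the differential operator
and leave the kernel function unchanged. The resulting functional needs no
reference density and no Taylor expansion, and one rational approximation
serves for all densities. We define the functional, list its properties, and
derive them in turn. The results are analytical, and no numerical tests are
reported.

We use atomic units and write
\begin{equation}
k_F=(3\pi^2\rho)^{1/3},\quad \tau=\tfrac{3}{10}k_F^2\rho,\quad
\TF=\int\tau\,d\VR,\quad \TW=\frac18\int\frac{|\nabla\rho|^2}{\rho}\,d\VR .
\end{equation}
The density may be any locally Lipschitz function $\rho\ge0$ with finite $\TF$
and $\TW$, on all of space, on an open region, or on a periodic cell. For
wavevector $k$, let $q=k/2k_F$ and $s=q^2$. The normalized Lindhard function
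and the kernel are
\begin{equation}\label{eq:K}
F(s)=\frac12+\frac{1-q^2}{4q}\ln\left|\frac{1+q}{1-q}\right|,\qquad
K(s)=\frac1{F(s)}-1-3s .
\end{equation}
Expanding the logarithm gives $F=\Fi$ for $s\le1$ and $F=\Fo$ for $s\ge1$,
where
\begin{equation}\label{eq:series}
\Fi(s)=1-\sum_{n\ge1}\frac{s^n}{4n^2-1},\qquad
\Fo(s)=\sum_{n\ge1}\frac{s^{-n}}{4n^2-1},\qquad
\sum_{n\ge1}\frac1{4n^2-1}=\frac12 .
\end{equation}
Hence $K$ is continuous on $[0,\infty]$, with $K(\infty)=-8/5$, and
\begin{equation}\label{eq:small}
K(s)=-\tfrac83s+\tfrac8{45}s^2+O(s^3)
\end{equation}
uniformly for $s\ge0$.

The role of $q^2$ will be played by the operator
\begin{equation}\label{eq:B}
Bf=-\frac{1}{4k_F^2(\VR)\,\rho(\VR)}\,\nabla\cdot\big[\rho(\VR)\nabla f\big].
\end{equation}
More precisely, $B$ is the nonnegative self-adjoint operator defined by the
inner product and quadratic form
\begin{equation}
\langle f,u\rangle=\int\tau\,f^*u\,d\VR,\qquad
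\EE[f]=\frac3{40}\int\rho\,|\nabla f|^2\,d\VR .
\end{equation}
The form domain consists of all $f$ that are locally $H^1$ on $\{\rho>0\}$ and
have finite $\|f\|$ and $\EE[f]$; this amounts to a no-flux boundary
condition. Note that $B$ annihilates constants. We set $R=(1+B)^{-1}$. The
function $Ru$ minimizes
\begin{equation}\label{eq:I}
I[f]=\EE[f]+\|f-u\|^2 .
\end{equation}
If $|u|\le1$, replacing $f$ by $f/\max(1,|f|)$ increases neither term, so
\begin{equation}\label{eq:max}
|u|\le1\quad\Longrightarrow\quad|Ru|\le1 .
\end{equation}

Kernels are usually applied to real powers of the density. We use an imaginary
power,
\begin{equation}
g=\rho^{\,ib}=e^{ib\ln\rho},
\end{equation}
with a fixed $b\ge2/\sqrt3$. Its norm and its gradient energy are the two
standard functionals:
\begin{equation}\label{eq:moments}
\|g\|^2=\TF,\qquad \EE[g]=\tfrac35b^2\,\TW .
\end{equation}
Define real fields $X$ and $Y$ by $X+iY=g^*(g-Rg)$. The proposed functional is
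\begin{eqnarray}
T&=&\TF+\TW+T_K+T_C,\label{eq:T}\\
T_K&=&\frac5{9b^2}\,\langle g,K(B)g\rangle,\label{eq:TK}\\
T_C&=&\frac8{81b^2}\int\tau\left[\frac9{8b}XY
-\Big(1-\frac1{3b^2}\Big)X^2\right]d\VR .\label{eq:TC}
\end{eqnarray}
For $b=2/\sqrt3$ the prefactor of $T_K$ is $5/12$, and
$T_C=\int\tau\,(\sqrt3XY/24-X^2/18)\,d\VR$. A change in the unit of density
multiplies $g$ by a constant phase, which drops out. The functional has the
following properties:
\begin{enumerate}

\item\label{it:lind}
Its linear response about a uniform gas of any density is the Lindhard
response, at every wavevector.

\item\label{it:ge}
For smooth, positive, slowly varying periodic densities of arbitrary
amplitude, it reproduces the second-order term of Kirzhnits~\cite{KIR} and the
complete fourth-order term of Hodges~\cite{HODGES}:
\begin{equation}\label{eq:GE4}
T=\TF+\frac19\TW+\frac8{81}\int\tau\Big(\ell^2-\frac98\,p\ell
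+\frac13p^2\Big)d\VR+(\text{sixth order}),
\end{equation}
where $p=|\nabla\rho|^2/(2k_F\rho)^2$ and $\ell=\nabla^2\rho/(4k_F^2\rho)$.

\item\label{it:bounds}
For every density,
\begin{equation}\label{eq:bounds}
\max\left\{\TW+\frac{\TF}{108},\ \TF+\frac{\TW}9\right\}\le T\le\TF+\TW .
\end{equation}
In particular $T\ge\TW$, as is true of $T_s$~\cite{HO}, and $T/\TW\to1$
whenever $\TF/\TW\to0$. The total energy is at least that of the
Thomas-Fermi-von Weizs\"acker model with coefficient $1/9$ and the same
potential terms, so the collapse found in Ref.~\cite{BC} cannot occur.

\item\label{it:size}
It obeys the scaling law $T[\gamma^3\rho(\gamma\VR)]=\gamma^2T[\rho]$ and is
size consistent. Let $\rho=\sum_i\rho_i$ be a finite sum of densities, and
measure their overlap by the nonnegative quantities
\begin{equation}
S=\TF[\rho]-\sum_i\TF[\rho_i],\quad W=\sum_i\TW[\rho_i]-\TW[\rho],\quad
\Delta=\frac{S+W}{\TF[\rho]} .
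\end{equation}
Then
\begin{equation}\label{eq:size}
\Big|T[\rho]-\sum_iT[\rho_i]\Big|\le\omega(\Delta)\,\TF[\rho],
\end{equation}
where $\omega(\Delta)\to\omega(0)=0$ as $\Delta\to0$. The function $\omega$
depends only on $b$, and not on the fragments or their number.

\item\label{it:eval}
For each odd $m\ge3$, an approximation $T_m$ can be computed from $m$
Helmholtz equations with closed-form coefficients, such that for every density
\begin{equation}\label{eq:err}
|T_m-T|\le Ce^{-2\sqrt m}\,T .
\end{equation}
Here $C$ is an absolute constant.
\end{enumerate}
We are not aware of a published functional for which the first three
properties have been established together.

To derive item \ref{it:lind}, take $\rho=\rho_0(1+\lambda\phi)$ on a periodic
cell, with $\phi$ smooth, real and of zero mean. Then
$g=g_0(1+ib\lambda\phi)+O(\lambda^2)$ uniformly, where $g_0$ is a constant of
modulus one. Since $B$ annihilates constants and $K(0)=0$,
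\begin{equation}
T_K=\frac5{9b^2}\,\langle g-g_0,K(B)(g-g_0)\rangle .
\end{equation}
Both vectors are already of first order, so the variation of $B$ does not
enter at order $\lambda^2$. Indeed, the coefficients of $B$ converge uniformly
to those of $B_0=-\nabla^2/4k_F^2(\rho_0)$. Therefore $R$ converges strongly,
and so does $K(B)$, which is a uniform limit of polynomials in $R$. This gives
\begin{equation}
T_K=\lambda^2\,\frac{k_F^2\rho_0}6\int\phi\,K(B_0)\,\phi\,d\VR+o(\lambda^2).
\end{equation}
The second-order terms of $\TF$ and $\TW$ have the same form, with $1$ and
$3B_0$ in place of $K(B_0)$. By Eq.~(\ref{eq:K}) the three add up to
$1/F(B_0)$, which is the exact result. Finally, $R$ is real and satisfies
Eq.~(\ref{eq:max}), so
\begin{equation}
X+iY=g^*(1-R)(g-g_0)=ib\lambda(1-R)\phi+O(\lambda^2).
\end{equation}
Thus $Y=O(\lambda)$, $X=O(\lambda^2)$ and $T_C=O(\lambda^3)$, so $T_C$ does
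not affect the linear response. This argument is the reason that no
differential equation for the kernel arises here, in contrast to
Refs.~\cite{CAT,WGC,HC}.

For item \ref{it:ge}, replace $\rho(\VR)$ by $\rho(\eta\VR)$ and enlarge the
cell accordingly. For energies per unit volume, this is the same as keeping
$\rho$ and replacing $B$ by $\eta^2B$ and $\TW$ by $\eta^2\TW$. Direct
differentiation gives
\begin{equation}\label{eq:Bg}
g^*Bg=b^2p-ib\,\ell .
\end{equation}
As $g$ is smooth, $\langle g,B^3g\rangle$ is finite. Equations
(\ref{eq:small}), (\ref{eq:moments}) and (\ref{eq:Bg}) then yield
\begin{equation}\label{eq:TK4}
T_K=-\frac89\eta^2\TW+\frac8{81}\eta^4\int\tau\,(\ell^2+b^2p^2)\,d\VR
+O(\eta^6).
\end{equation}
Moreover, $1-(1+\eta^2B)^{-1}=\eta^2B-\eta^4B^2(1+\eta^2B)^{-1}$. Hence
$X=\eta^2b^2p$ and $Y=-\eta^2b\,\ell$, up to terms of norm $O(\eta^4)$, and
\begin{equation}\label{eq:TC4}
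T_C=\frac8{81}\eta^4\int\tau\left[-\frac98p\ell
-\Big(b^2-\frac13\Big)p^2\right]d\VR+O(\eta^6).
\end{equation}
Adding $\TF+\eta^2\TW$ to Eqs.~(\ref{eq:TK4}) and (\ref{eq:TC4}) gives
Eq.~(\ref{eq:GE4}).

The bounds of item \ref{it:bounds} reduce to inequalities in the single
variable $s$. Denote the bracket in Eq.~(\ref{eq:TC}) by $\Gamma$. Since
$(9/16)^2<1/3$, the form
\begin{equation}
X^2+Y^2+\Gamma=\frac{X^2}{3b^2}+\frac9{8b}XY+Y^2
\end{equation}
is nonnegative. Also $\Gamma\le\frac9{16b}(X^2+Y^2)\le X^2+Y^2$. Thus
$|\Gamma|\le X^2+Y^2=|BRg|^2$, and
\begin{equation}\label{eq:sandwich}
\langle g,(K-D)(B)g\rangle\le\frac{9b^2}5(T_K+T_C)
\le\langle g,(K+D)(B)g\rangle,\qquad D(s)=\frac8{45}\frac{s^2}{(1+s)^2}.
\end{equation}
We claim that for all $s\ge0$
\begin{equation}\label{eq:scalar}
K+D\le0,\qquad K-D\ge-\frac83s,\qquad K-D\ge-\frac{107}{45}.
\end{equation}

For $s\le1$, Eq.~(\ref{eq:series}) gives $1-s/2\le F\le1-y$, where
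$y=s/3+s^2/15$. The lower bound implies $1/F\le1+s$, so $K\le-2s\le-D$. The
upper bound implies $1/F\ge1+y+y^2\ge1+s/3+8s^2/45$, which is enough for the
second inequality. It also implies $-K\le1+3s-(1-y)^{-1}$. The right side has
derivative at least $3-35/27>0$ and equals $7/3$ at $s=1$. Since $D\le2/45$ in
this range, the third inequality follows.

For $s\ge1$, put $z=1/s$. Then $z/3\le F\le z/3+z^2/15+z^3/10$, and
\begin{equation}
(3s-1)\Big(\frac z3+\frac{z^2}{15}+\frac{z^3}{10}\Big)
=1-\frac z{30}(1-z)(4-3z)\le1 .
\end{equation}
Hence $3s-1\le1/F\le3s$, that is, $-2\le K\le-1$. Together with $D\le8/45$,
this gives all three inequalities.

We now insert Eq.~(\ref{eq:scalar}) into Eq.~(\ref{eq:sandwich}) and use the
spectral theorem with Eq.~(\ref{eq:moments}). The result is
\begin{equation}\label{eq:three}
T_K+T_C\le0,\qquad T_K+T_C\ge-\frac89\TW,\qquad
T_K+T_C\ge-\frac{107}{81b^2}\TF .
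\end{equation}
For $b^2\ge4/3$ these imply Eq.~(\ref{eq:bounds}).

The scaling law of item \ref{it:size} follows from a change of variables. The
factors of $\gamma$ cancel in Eq.~(\ref{eq:B}), $g$ acquires a constant phase,
and $\tau\,d\VR$ is multiplied by $\gamma^2$. For size consistency we use the
Hirshfeld weights $\chi_i=\rho_i/\rho$~\cite{HIR}. A subscript $i$ marks
quantities built from $\rho_i$, and $\TF$ stands for $\TF[\rho]$. We have
$\tau_i=\chi_i^{5/3}\tau$ and
\begin{equation}\label{eq:SW}
S=\sum_i\int\tau\,(\chi_i-\chi_i^{5/3})\,d\VR,\qquad
W=\frac18\sum_i\int\rho\,\frac{|\nabla\chi_i|^2}{\chi_i}\,d\VR .
\end{equation}
Let $|u|\le1$, $f=Ru$ and $f_i=R_iu$. We use $\tilde f=\sum_i\chi_if_i$ as a
trial function in Eq.~(\ref{eq:I}). (To see that it lies in the form domain,
replace $\chi_i$ by $\max(\chi_i-\delta,0)$ and let $\delta\to0$.) Since
$|f_i|\le1$, the Cauchy-Schwarz inequality gives
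\begin{gather}
\Big|\sum_i\chi_i\nabla f_i\Big|^2\le\sum_i\chi_i|\nabla f_i|^2,\qquad
\Big|\sum_if_i\nabla\chi_i\Big|^2\le\sum_i\frac{|\nabla\chi_i|^2}{\chi_i},
\nonumber\\
|\tilde f-u|^2\le\sum_i\chi_i|f_i-u|^2 .
\end{gather}
Furthermore, $\sum_i\EE_i[f_i]\le\sum_iI_i[0]\le\TF$ and $|f_i-u|\le2$. With
Eq.~(\ref{eq:SW}) we obtain
\begin{equation}
I[\tilde f]-\sum_iI_i[f_i]\le2\sqrt{W\TF}+W+4S\le\kappa^2\TF,\qquad
\kappa^2=2\sqrt\Delta+4\Delta .
\end{equation}
On the other hand, $\sum_iI_i[f]\le I[f]\le I[\tilde f]$, because
$\sum_i\rho_i=\rho$ and $\sum_i\tau_i\le\tau$. As $f_i$ minimizes the
quadratic functional $I_i$, we also have
$I_i[f]-I_i[f_i]\ge\|f-f_i\|_i^2$. Consequently
\begin{equation}\label{eq:step}
\sum_i\|Ru-R_iu\|_i^2\le\kappa^2\TF .
\end{equation}

To compare $g$ with $g_i$ we need the elementary inequality
\begin{equation}\label{eq:logmean}
y\ln^2y\le(1-y)^2,\qquad y>0 .
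\end{equation}
With $y=\chi_i^{2/3}$ it gives
\begin{equation}
\sum_i\|g-g_i\|_i^2\le b^2\sum_i\int\tau\,\chi_i^{5/3}\ln^2\chi_i\,d\VR
\le\tfrac94b^2S .
\end{equation}
Each $R_i$ is a contraction, and $|R^ng|\le1$ by Eq.~(\ref{eq:max}). Applying
Eq.~(\ref{eq:step}) $n$ times therefore yields
\begin{equation}\label{eq:iter}
\Big(\sum_i\|R^ng-R_i^ng_i\|_i^2\Big)^{1/2}
\le\Big(\tfrac32b\sqrt\Delta+n\kappa\Big)\sqrt{\TF} .
\end{equation}
The integrands of $T_C$ and of $\langle g,R^ng\rangle$ are $\tau$ times
polynomials in $g$, $Rg$, $R^ng$ and their conjugates, all of modulus at most
one. By Eq.~(\ref{eq:iter}) and $\int(\tau-\sum_i\tau_i)\,d\VR=S$, both
quantities satisfy a bound of the form (\ref{eq:size}), with $\omega$
depending only on $n$ and $b$. Finally, for any $\delta>0$ there is a
polynomial in $1/(1+s)$ that is uniformly within $\delta$ of $K$. Using it in
place of $K$ changes $T[\rho]-\sum_iT[\rho_i]$ by at most $\delta\,\TF$.
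Letting first $\Delta\to0$ and then $\delta\to0$ proves Eq.~(\ref{eq:size}).

We turn to item \ref{it:eval}. As in Ref.~\cite{CK}, we approximate the kernel
by partial fractions,
\begin{equation}\label{eq:Km}
K_m(s)=\sum_j\frac{P_j\,s}{s+Q_j},\qquad
\epsilon_m=\sup_{s\ge0}|K(s)-K_m(s)|,
\end{equation}
with $m$ terms that are real or occur in conjugate pairs. Let $T_m$ denote
Eq.~(\ref{eq:T}) with $K_m$ in place of $K$. Its kernel energy is
\begin{equation}
\frac5{9b^2}\sum_jP_j\big(\TF-Q_j\langle g,U_j\rangle\big),
\end{equation}
where $U_j$ solves the local equation
\begin{equation}\label{eq:helm}
-\nabla\cdot(\rho\nabla U_j)+4k_F^2(\VR)\,\rho\,Q_jU_j
=4k_F^2(\VR)\,\rho\,g .
\end{equation}
The field $Rg$ needed for $T_C$ is the solution for $Q=1$. Whatever the
density, $B$ is self-adjoint with spectrum in $[0,\infty)$, so the operator
norm of $K(B)-K_m(B)$ is at most $\epsilon_m$. Equations (\ref{eq:moments})
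and (\ref{eq:bounds}) then give
\begin{equation}\label{eq:cert}
|T_m-T|\le\tfrac5{12}\,\epsilon_m\TF\le\tfrac5{12}\,\epsilon_mT .
\end{equation}
The error of a fit in one variable thus bounds the relative error for every
density, including densities with cusps, voids or exponential tails. The Pauli
energy of $T_m$ remains nonnegative if $\epsilon_m\le1/45$.

Equation (\ref{eq:cert}) applies to any fit, including the four-term fit
tabulated in Ref.~\cite{CK}, but fitting can be avoided. For $m=2n+1$ and
$j=-n,\dots,n$, take
\begin{equation}\label{eq:PQ}
P_j=\frac{2h}{(\cosh jh-ijh)^2-\pi^2/4},\qquad
Q_j=\frac{i+\sinh jh}{i-\sinh jh},\qquad h=\sqrt{8/n}.
\end{equation}
Note that $Q_0=1$, so $Rg=U_0$. The Appendix shows that
$\epsilon_m\le Ce^{-2\sqrt m}$, which proves Eq.~(\ref{eq:err}). A relative
accuracy $\epsilon$ therefore takes $O(\ln^2(1/\epsilon))$ equations.

The same solutions provide the potential. Let $V_j=U_{-j}^*$, which solves
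Eq.~(\ref{eq:helm}) with $g^*$ in place of $g$. Then $\langle g,U_j\rangle$ is
the value of
\begin{equation}
\int\Big[\tau\,(g^*U+gV-Q_jVU)-\tfrac3{40}\rho\,\nabla V\cdot\nabla U\Big]d\VR
\end{equation}
at its stationary point $(U_j,V_j)$. Only the explicit dependence on $\rho$
needs to be differentiated:
\begin{equation}
\frac{\delta\langle g,U_j\rangle}{\delta\rho}
=\frac{3k_F^2}{10}\Big[\big(\tfrac53-ib\big)g^*U_j+\big(\tfrac53+ib\big)gV_j
-\tfrac53Q_jV_jU_j\Big]-\frac3{40}\nabla V_j\cdot\nabla U_j .
\end{equation}
No negative power of $\rho$ appears, whereas the Wang-Teter potential carries
a factor $\rho^{-1/6}$. The derivative of $T_C$ is obtained in the same way,
with one additional adjoint equation at $Q=1$.

Two points concerning discretization deserve comment. First, the bounds
survive on a grid. For a cubic grid of spacing $a$ and a positive density, use
the nearest-neighbor sums
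\begin{equation}
\EE[f]=\frac{3a}{40}\sum_{\langle kl\rangle}\sqrt{\rho_k\rho_l}\,|f_k-f_l|^2,
\qquad
\TW=\frac a2\sum_{\langle kl\rangle}\big(\sqrt{\rho_k}-\sqrt{\rho_l}\big)^2 .
\end{equation}
Equation (\ref{eq:logmean}) with $y=\sqrt{\rho_k/\rho_l}$ gives
$\EE[g]\le\frac35b^2\TW$. This inequality and $\|g\|^2=\TF$ are all that the
derivations of Eqs.~(\ref{eq:three}) and (\ref{eq:cert}) require. Both
therefore hold exactly for the discrete functional, on any such grid.

Second, the linear scaling found in Ref.~\cite{CK} presupposes that the number
of iterations for the complex equations does not grow with the system. Such an
assumption can be avoided. The Appendix shows that $K(B)$ is within
$\epsilon$ of a polynomial in $R$ of degree $O(1/\epsilon)$, with a constant
that is independent of the density, the grid and the system size. On the grid
above, applying $R$ means solving a sparse, real, symmetric, diagonally
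dominant system. The algorithm of Spielman and Teng~\cite{ST} solves any such
system with $N$ unknowns to tolerance $\delta$ in expected time
$O(N\ln^cN\ln(1/\delta))$, where $c$ is a constant. At fixed accuracy the cost
of the energy is therefore nearly linear in $N$.

The results have definite limits. Equation (\ref{eq:cert}) measures the
distance from $T_m$ to $T$, and not from $T$ to $T_s$. Because its Pauli
energy is strictly positive, $T$ overestimates the kinetic energy of one- and
two-electron densities. The five properties also do not determine the
functional uniquely; for example, they hold for every $b\ge2/\sqrt3$. How its
accuracy for real materials compares with that of
Refs.~\cite{HC,LMGP,LJGM,SC} remains to be tested.

In conclusion, the Helmholtz approach to nonlocal kinetic energy functionals
does not need a reference density. Applying the Lindhard kernel to a
density-weighted Laplacian, acting on an imaginary power of the density, leads
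to a functional with the exact linear response and the exact fourth-order
gradient expansion. It is stable and size consistent, and its real-space
evaluation converges at a rate that is the same for a bulk metal and for an
isolated cluster.

\appendix
\section{Closed-Form Helmholtz Decomposition of the Lindhard Kernel}

We first write $K$ exactly as a superposition of the terms in
Eq.~(\ref{eq:Km}). Summing the series in Eq.~(\ref{eq:series}) gives
\begin{equation}
\Fo(\zeta)=\frac12\int_0^1\frac{1-y^2}{\zeta-y^2}\,dy,\qquad
\Fi(\zeta)=1-\Fo(1/\zeta).
\end{equation}
Both functions have a nonzero imaginary part off the real axis, and for
$\zeta<0$ we have $\Fo<0$ and $\Fi>1$. Neither therefore vanishes in
${\mathbb C}\setminus[0,\infty)$. It follows, using Eq.~(\ref{eq:series}) on
the positive axis, that $1/\Fi-1-3\zeta$ is analytic in $|\zeta|<1$ and
vanishes at the origin, while $1/\Fo-1-3\zeta$ is analytic and bounded in
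$|\zeta|>1$. Both are continuous up to the unit circle. Cauchy's formula
gives, for $s\ge0$ and $s\ne1$,
\begin{equation}\label{eq:cauchy}
K(s)=\frac1{2\pi i}\oint_{|\zeta|=1}
\left[\frac1{\Fi(\zeta)}-\frac1{\Fo(\zeta)}\right]
\frac{s\,d\zeta}{\zeta(\zeta-s)} .
\end{equation}

Now substitute
\begin{equation}
\zeta=\tanh^2\Big(\frac w2+\frac{i\pi}4\Big)=-Q(w),\qquad
Q(w)=\frac{i+\sinh w}{i-\sinh w}.
\end{equation}
This maps the strip $|{\rm Im}\,w|<\pi/2$ onto
${\mathbb C}\setminus[0,\infty)$. The real axis runs clockwise around the unit
circle, and $d\zeta/\zeta=-2i\,dw/\cosh w$. The lower and upper edges of the
strip correspond to $s<1$ and $s>1$. Continuing Eq.~(\ref{eq:K}) from these
edges, we find
\begin{equation}\label{eq:Fw}
\Fi=\frac{\cosh w-iw+\pi/2}{2\cosh w},\qquad
\Fo=\frac{\cosh w-iw-\pi/2}{2\cosh w}.
\end{equation}
Equation (\ref{eq:cauchy}) becomes
\begin{equation}\label{eq:rep}
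K(s)=\int_{-\infty}^\infty P(w)\,\frac s{s+Q(w)}\,dw,\qquad
P(w)=\frac2{(\cosh w-iw)^2-\pi^2/4}.
\end{equation}
The coefficients in Eq.~(\ref{eq:PQ}) are those of the truncated trapezoidal
rule for this integral.

To bound the error, let $w=t+iy$ with $|y|\le d$, where $d=4/\pi<\pi/2$. Since
$\Fi$ and $\Fo$ do not vanish, Eq.~(\ref{eq:Fw}) shows that $P$ is analytic in
this strip, and there $|P|\le C_1e^{-2|t|}$. In terms of
$x=(1-s)/(1+s)\in[-1,1]$,
\begin{equation}\label{eq:x}
\frac s{s+Q(w)}=\frac{(1-x)(i-\sinh w)}{2(i+x\sinh w)} .
\end{equation}
If $|x|\cosh t\le1$, the imaginary part of $i+x\sinh w$ is at least
$1-\sin d$. Otherwise the identity
\begin{equation}
|i+x\sinh w|^2=(x\cosh t+\sin y)^2+(1-x^2)\cos^2y
\end{equation}
gives the same lower bound for its modulus. The integrand of
Eq.~(\ref{eq:rep}) is therefore analytic in the strip and bounded by
$C_2e^{-|t|}$, uniformly in $s$. In particular, Eq.~(\ref{eq:rep}) extends to
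$s=1$ by continuity.

We use the following standard result (Theorem 5.1 of Ref.~\cite{TW}). Suppose
that $f$ is analytic for $|y|<d$, tends to zero uniformly as $|t|\to\infty$,
and satisfies $\int|f(t+iy)|\,dt\le M$. Then $h\sum_jf(jh)$ differs from
$\int f\,dt$ by at most $2M/(e^{2\pi d/h}-1)$. Here $M=2C_2$, and the terms
with $|j|>n$ contribute at most $2C_2e^{-nh}$. For $h=\sqrt{8/n}$ both
exponents, $2\pi d/h$ and $nh$, equal $2\sqrt{m-1}$. Hence
$\epsilon_m\le Ce^{-2\sqrt m}$. Obtaining root-exponential convergence from
the trapezoidal rule in this way is a classical device of sinc
methods~\cite{STENGER}.

Finally, the operator corresponding to $x$ is $2R-1$. For real $w$, the $k$th
Chebyshev coefficient of $(i+x\sinh w)^{-1}$ on $[-1,1]$ has modulus at most
$2\tanh^k(|w|/2)/\cosh w$. Since $\tanh(|w|/2)\le\exp(-2e^{-|w|})$, truncating
the series at degree $L$ leaves an error of at most $3\exp(-2Le^{-|w|})$.
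Inserting the truncated series into Eqs.~(\ref{eq:x}) and (\ref{eq:rep})
produces a polynomial in $x$ of degree at most $L+1$. It differs from $K$ by
at most
\begin{equation}
3C_1\int_{-\infty}^\infty e^{-|w|}\exp\big(-2Le^{-|w|}\big)\,dw
\le\frac{3C_1}L ,
\end{equation}
which is the polynomial approximation used in the main text.

\end{document}
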